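# Planted matchings and spanning trees: the detection threshold is a birthday bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry, Angel, Lugosi, Rácz and Schramm proved that $p=n^{-1/2}$ is the threshold for detecting a perfect matching or spanning tree planted in $G(n,p)$, against an Erdős–Rényi null with the same expected number of edges. We give one short, elementary proof for both models. The main step is an exact identity: adding random edges to the planted graph has the same effect on the $\chi^2$ divergence as deleting a suitable random set of its edges. When $p\gg n^{-1/2}$, only $o(\sqrt n)$ edges survive the deletion, and a birthday estimate finishes the proof.

## 1. Introduction

We identify a graph $G$ on $[n]$ with its edge set, and write $G_f\in\{0,1\}$ for the indicator of an edge $f$. Let $H$ be a uniformly random perfect matching of $K_n$ (with $n$ even) or a uniformly random spanning tree of $K_n$. Put
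$$N=\binom n2,\qquad m=|H|,\qquad \delta=\frac mN,\qquad q=p+(1-p)\delta .$$
Thus $\delta=1/(n-1)$ for matchings and $\delta=2/n$ for trees. In both cases $n/2\le m\le n$.

Let $\mathbb P$ be the law of the union of $H$ and an independent $G(n,p)$, and let $\mathbb Q=G(n,q)$. We prove the following theorem in full.

**Theorem** ([1, Theorems 3.1 and 4.1]). *In both models, for $p=p(n)\in[0,1]$:*

1. *If $p\sqrt n\to\infty$, then $d_{\rm TV}(\mathbb P,\mathbb Q)\to0$.*
2. *If $p\sqrt n\to0$, then $d_{\rm TV}(\mathbb P,\mathbb Q)\to1$, and a polynomial-time test has both error probabilities tending to $0$.*

### Previous work

The theorem is due to Addario-Berry, Angel, Lugosi, Rácz and Schramm [1]. Janson [3] had earlier found the limit laws of the numbers of perfect matchings, spanning trees and Hamilton cycles in random graphs. As Wee and Mao [7] point out, the threshold for perfect matchings is implicit in his work. Wee and Mao analyse the critical window for planted matchings of random size, using a cluster expansion. Villani and Yang [6] prove a hypergraph analogue by arguments modelled on [1]. The proof in [1] is the simplest proof of the whole theorem that I know of.

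For part 1, that proof uses a change of measure to express the second moment of the likelihood ratio through the generating function of $|H\cap H'|$, where $H'$ is an independent copy of $H$. For matchings, this function is estimated by inclusion–exclusion and Stirling's formula. For trees, it is bounded using negative association and a comparison theorem of Shao. For small $q$ the estimate has size $\exp(\Theta(1/q))$. It is then cancelled against three other factors by second-order Taylor expansions, separately for each model.

For part 2, the proof in [1] orients $K_n$ as a near-regular tournament and tests the variance of the out-degrees. For trees this requires the asymptotic joint moments of the planted out-degrees.

### What is new

The contribution here is the proof.

* **Part 1** rests on an exact exchange of added edges for deleted edges (Lemma 2). After the exchange, the likelihood ratio is bounded pointwise in one line. The overlap $|H\cap H'|$, the tools used to estimate it, and the Taylor expansions are no longer needed. The exchange also explains the exponent: for small $p$, about $1/p$ edges survive, and $\sqrt n$ is the birthday scale.
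* **Part 2** uses the signed wedge count, the statistic Wee and Mao [7] use for matchings. Conditioning on $H$ lets a single variance computation cover the null and both planted models.

The only combinatorial result we quote is the Prüfer code (see [5]): *for $c\ge2$, trees on $[c]$ correspond bijectively to words in $[c]^{c-2}$, and a vertex of degree $d$ appears $d-1$ times in the word.*

## 2. Two facts about the planted graph

Let $d_v$ be the degree of $v$ in $H$, and put $V=\sum_v(d_v-2m/n)^2$.

**Lemma 1.** *In both models:*

**(A)** *For every set $S$ of $k$ edges, $\Pr(S\subseteq H)\le\delta^k e^{8k^2/n}$.*

**(B)** *With probability tending to $1$, $V\le 3m/2$.*

*Proof for matchings.* Here $V=0$, so (B) holds. For (A) we may assume that $S$ is a matching. Then
$$\Pr(S\subseteq H)=\frac1{(n-1)(n-3)\cdots(n-2k+1)}.$$
If $k\le n/4$, each factor in the denominator is at least $(n-1)(1-2k/n)\ge\delta^{-1}e^{-4k/n}$, which gives (A). If $k>n/4$, the denominator is at least
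$$m(m-1)\cdots(m-k+1)=k!\binom mk\ge (k/e)^k(m/k)^k=(m/e)^k.$$
So the probability is at most $(2e\delta)^k\le\delta^ke^{2k}\le\delta^ke^{8k^2/n}$.

*Proof for trees.* For (A) we may assume that $S$ is a forest on $[n]$, with $c=n-k$ components of sizes $n_1,\dots,n_c$. We recall the classical count of its extensions [5]. A spanning tree containing $S$ is specified by a tree $\tau$ on the components, together with one of $n_in_j$ edges for each $ij\in\tau$. By the Prüfer code, the number of choices is
$$\sum_\tau\prod_i n_i^{\deg_\tau(i)}=(n_1+\dots+n_c)^{c-2}\prod_i n_i=n^{c-2}\prod_i n_i .$$
The last expression is also correct when $c=1$. Dividing by $n^{n-2}$ and using $n_i\le2^{n_i-1}$ gives
$$\Pr(S\subseteq H)\le(2/n)^k=\delta^k .$$

For (B), let $Y=\sum_v\binom{d_v-1}2$. This counts the pairs of positions in the Prüfer word of $H$ that carry equal letters. The letters are independent and uniform, so $Y$ is a sum of $\binom{n-2}2$ pairwise independent indicators of mean $1/n$. Hence $\operatorname{Var}Y\le\mathbb EY\le n/2$. Since $2m/n$ is the average degree,
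$$V\le\sum_v(d_v-2)^2=2Y-\sum_v(d_v-2)=2Y+2 .$$
By Chebyshev's inequality, $V\le n+o(n)$ with probability tending to $1$. This proves (B), as $m=n-1$. ∎

From now on we use only (A), (B) and $n/2\le m\le n$.

## 3. Proof of part 1

For laws $\mu,\nu$ on a finite set, with $\nu>0$, the $\chi^2$ divergence is defined by
$$1+\chi^2(\mu,\nu)=\sum_S\frac{\mu(S)^2}{\nu(S)}=\mathbb E_{S\sim\mu}\,\frac{\mu(S)}{\nu(S)}. \tag{1}$$
By Cauchy–Schwarz, $2d_{\rm TV}\le\sqrt{\chi^2}$, so it suffices to show that $\chi^2(\mathbb P,\mathbb Q)\to0$. If $p=1$ then $\mathbb P=\mathbb Q$, so we may assume $0<p<1$.

Define $\varepsilon\in(0,1)$ by
$$\frac{\varepsilon}{1-\varepsilon}\cdot\frac p{1-p}=\frac\delta{1-\delta}. \tag{2}$$
Let $\mathbb P'$ be the law of the graph obtained from $H$ by keeping each edge independently with probability $\varepsilon$ and adding nothing. Let $\mathbb Q'=G(n,\varepsilon\delta)$.

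**Lemma 2 (exchanging addition for deletion).** $\chi^2(\mathbb P,\mathbb Q)=\chi^2(\mathbb P',\mathbb Q')$.

*Proof.* Consider any random graph in which, given $H$, the edges $f$ appear independently with probabilities $\alpha+\beta(H_f-\delta)$, where $0<\alpha<1$. Let $\mu_H$ be its conditional law and $\mu=\mathbb E\mu_H$ its law. Let $\nu=G(n,\alpha)$.

Write $\mu(S)^2=\mathbb E[\mu_H(S)\mu_{H'}(S)]$, where $H'$ is an independent copy of $H$. For fixed $H,H'$, the sum $\sum_S\mu_H(S)\mu_{H'}(S)/\nu(S)$ factorizes over the edges of $K_n$. Each factor has the form
$$\frac{(\alpha+x)(\alpha+y)}\alpha+\frac{(1-\alpha-x)(1-\alpha-y)}{1-\alpha}=1+\frac{xy}{\alpha(1-\alpha)} .$$
Therefore
$$1+\chi^2(\mu,\nu)=\mathbb E\prod_f\Big(1+\frac{(H_f-\delta)(H'_f-\delta)}{\kappa}\Big),\qquad \kappa=\frac{\alpha(1-\alpha)}{\beta^2}. \tag{3}$$
In particular, the divergence depends on $(\alpha,\beta)$ only through $\kappa$.

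The pair $(\mathbb P,\mathbb Q)$ is the case $(\alpha,\beta)=(q,1-p)$, and the pair $(\mathbb P',\mathbb Q')$ is the case $(\alpha,\beta)=(\varepsilon\delta,\varepsilon)$. Since $1-q=(1-p)(1-\delta)$, the two values of $\kappa$ are
$$\delta(1-\delta)+(1-\delta)\frac p{1-p}\qquad\text{and}\qquad\delta(1-\delta)+\delta\,\frac{1-\varepsilon}\varepsilon .$$
They are equal by (2). ∎

Formula (3) is the standard second-moment formula for mixtures [2]. The principle that such quantities see the noise through a single parameter also appears in Kunisky's work on channel universality [4]. Here we use (3) only to change the noise, and never evaluate it.

It remains to bound $\chi^2(\mathbb P',\mathbb Q')$. By (2) and the assumption $p\sqrt n\to\infty$,
$$\varepsilon\le\frac{\delta}{(1-\delta)p}=o(n^{-1/2}).$$
Take $n$ large enough that $\varepsilon\le1/2$. Bernoulli's inequality gives $(1-\varepsilon\delta)^{1/\delta}\ge1-\varepsilon$, and so $(1-\varepsilon\delta)^N\ge(1-\varepsilon)^m$. Together with (A), this shows that every graph $S$ with $k\le m$ edges satisfies
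$$\frac{\mathbb P'(S)}{\mathbb Q'(S)}
=\frac{\Pr(S\subseteq H)\,\varepsilon^k(1-\varepsilon)^{m-k}}{(\varepsilon\delta)^k(1-\varepsilon\delta)^{N-k}}
\le\frac{\Pr(S\subseteq H)}{\delta^k(1-\varepsilon)^k}
\le e^{8k^2/n+2\varepsilon k}. \tag{4}$$
The right side is at most $e^{9k}$, since $k\le n$.

Under $\mathbb P'$ the number of edges is $\operatorname{Bin}(m,\varepsilon)$. It equals a given $k\ge1$ with probability at most $\binom mk\varepsilon^k\le(en\varepsilon/k)^k$. Since $n\varepsilon=o(\sqrt n)$, we can choose a real number $r=r(n)$ with $n\varepsilon=o(r)$ and $r=o(\sqrt n)$. Splitting the expectation in (1) into $k\le r$ and $k>r$ gives
$$1+\chi^2(\mathbb P',\mathbb Q')\le e^{8r^2/n+2\varepsilon r}+\sum_{k\ge1}\Big(\frac{e^{10}n\varepsilon}{r}\Big)^k=1+o(1).$$
By Lemma 2, part 1 follows. ∎

## 4. Proof of part 2

Assume $p\sqrt n\to0$, so that also $q\sqrt n\to0$. Write $f\sim g$ if the edges $f,g$ of $K_n$ share exactly one vertex. For a vector $x$ indexed by edges, define
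$$W(x)=\sum_{\{f,g\}:\,f\sim g}x_fx_g=\frac12\sum_v\Big(\sum_{f\ni v}x_f\Big)^2-\sum_fx_f^2. \tag{5}$$
Given the observed graph $G$, the test computes $T=W\big((G_f-q)_f\big)$ and declares "planted" if $T<-m/10$. By (5), this takes $O(n^2)$ arithmetic operations.

We work either under $\mathbb Q$, or under $\mathbb P$ conditionally on $H$. In both cases $G_f-q=a_f+\xi_f$, where the $a_f$ are constants and the $\xi_f$ are independent, with mean $0$ and variance at most $q$. Under $\mathbb Q$ we have $a_f=0$. Under $\mathbb P$ we have $a_f=(1-p)(H_f-\delta)$. Expanding gives
$$T=W(a)+\sum_fb_f\xi_f+\sum_{\{f,g\}:\,f\sim g}\xi_f\xi_g,\qquad\text{where } b_f=\sum_{g:\,g\sim f}a_g .$$
The monomials $\xi_f$ and $\xi_f\xi_g$ have mean $0$ and are pairwise uncorrelated. There are fewer than $n^3$ pairs $f\sim g$. Hence
$$\mathbb ET=W(a),\qquad\operatorname{Var}T\le q\sum_fb_f^2+n^3q^2. \tag{6}$$

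**Under $\mathbb Q$,** this says that $T$ has mean $0$ and variance $o(n^2)$.

**Under $\mathbb P$,** fix any $H$ with $V\le3m/2$. Put $s_v=\sum_{f\ni v}a_f=(1-p)(d_v-2m/n)$. Then
$$\sum_vs_v^2=(1-p)^2V,\qquad\sum_fa_f^2=(1-p)^2(1-\delta)m .$$
By (5), for large $n$,
$$W(a)=(1-p)^2\Big(\frac V2-(1-\delta)m\Big)\le-(1-p)^2\Big(\frac14-\delta\Big)m\le-\frac m5 .$$
Also $b_{uv}=s_u+s_v-2a_{uv}$, so
$$\sum_fb_f^2\le3\sum_{u<v}\big(s_u^2+s_v^2+4a_{uv}^2\big)\le3nV+12m=O(n^2).$$
By (6), $T$ has conditional mean at most $-m/5$ and conditional variance $o(n^2)$, uniformly over such $H$. By (B), the remaining $H$ have total probability $o(1)$.

In each case the mean of $T$ lies on the correct side of the cutoff, at distance at least $m/10\ge n/20$. By Chebyshev's inequality both error probabilities tend to $0$, and so $d_{\rm TV}(\mathbb P,\mathbb Q)\to1$. ∎

## 5. An explicit bound for trees

The same argument gives a bound valid for every $n\ge3$ and $0<p<1$. For trees we showed that $\Pr(S\subseteq H)\le\delta^k$, so the first inequality in (4) bounds the likelihood ratio by $(1-\varepsilon)^{-k}$. With $K\sim\operatorname{Bin}(n-1,\varepsilon)$, Lemma 2 and (2) give
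$$1+\chi^2(\mathbb P,\mathbb Q)\le\mathbb E(1-\varepsilon)^{-K}=\Big(1+\frac{\varepsilon^2}{1-\varepsilon}\Big)^{n-1}\le\exp\Big(\frac{4(n-1)(1-p)^2}{(n-2)^2p^2}\Big).$$
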